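# Transport of twists along bijective 1-cocycles and the number of minimal triangular semisimple Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof and Gelaki constructed minimal triangular semisimple Hopf algebras by transporting two special kinds of twists along bijective 1-cocycles. We show that the transport works for every invariant twist and preserves the rank of the R-matrix. We then prove that there are $p^{n^3/3+O(n^2)}$ minimal triangular semisimple Hopf algebras of dimension $p^{2n}$, and obtain the corresponding estimate in every square dimension. For odd $p$ the general transport attains this growth rate, whereas the two original constructions give at most $p^{0.31n^3+O(n^2)}$ examples.

## 1. Introduction

We work over $\mathbb C$. A *twist* for a group $G$ is an invertible $J\in\mathbb C[G]^{\otimes2}$ such that
$$(\Delta\otimes1)(J)J_{12}=(1\otimes\Delta)(J)J_{23},\qquad(\varepsilon\otimes1)(J)=(1\otimes\varepsilon)(J)=1.\tag{1}$$
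It defines a triangular Hopf algebra $(\mathbb C[G]^J,J_{21}^{-1}J)$. Write $\operatorname{rk}J$ for the rank of the tensor $J_{21}^{-1}J$. The twist is *minimal* if $\operatorname{rk}J=|G|$.

For finite $G$, a class $\omega\in H^2(G,\mathbb C^*)$ is *nondegenerate* if its twisted group algebra is simple. Equivalently, it has an irreducible projective representation of dimension $\sqrt{|G|}$. A group with such a class is *of central type*.

### Previous results

Let $G$ act on a group $A$, and let $\pi:G\to A$ be a bijective 1-cocycle, so that $\pi(gh)=\pi(g)\,(g\cdot\pi(h))$. If $J$ is a $G$-invariant twist for $A$, then $\bar J=(\pi^{-1}\otimes\pi^{-1})(J)$ satisfies (1). The main theorems of Etingof and Gelaki [EG1] show that this procedure gives a minimal twist in two cases.

* **Symplectic hierarchies** [EG1, Theorem 3.1]. The group is an iterated semidirect product $G_i=H_i\rtimes G_{i-1}$, with $G_0=1$. Each $H_i$ is abelian of odd order and has a $G_{i-1}$-invariant symplectic form.
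* **Doubles** [EG1, Theorem 4.2]. The group is $A^*\rtimes G$, where $G\to A$ is a bijective 1-cocycle and $A$ is abelian.

They asked whether $\bar J$ is always invertible, and whether it is minimal whenever $J$ is. They also asked whether minimality holds for hierarchies of arbitrary finite groups $H_i$ with invariant minimal twists $J_i$ [EG1, Questions 4.6(1),(2)].

Building on Movshev [M], they later reduced the classification of triangular semisimple Hopf algebras to that of nondegenerate classes [EG2]. Ben David and Ginosar [BG] extended the double to non-split extensions. Their construction gives exactly the nondegenerate classes with a *normal Lagrangian*, that is, a normal subgroup of order $\sqrt{|G|}$ on which the class is trivial. Not every class has one [BGM]. Groups of central type of cube-free order are classified in [GS].

I know of no earlier asymptotic count of these objects. The best upper bound I know for the number of groups of central type of order $p^{2n}$ is the number of all groups of that order, $p^{16n^3/27+O(n^2)}$. The leading term here is due to Higman [H] and Sims [S]. The error term is recent work of Li and Qiao [LQ] and Su and Xia [SX].

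### New results

All implied constants are absolute. In particular they do not depend on $p$.

**Theorem A.** Let $\pi:G\to A$ be a bijective 1-cocycle between arbitrary groups, and let $J$ be a $G$-invariant twist for $A$. Then $\bar J$ is a twist for $G$ and $\operatorname{rk}\bar J=\operatorname{rk}J$. In particular, $\bar J$ is minimal if and only if $J$ is. For every twist hierarchy, $\operatorname{rk}(J_k\cdots J_1)=\prod_i\operatorname{rk}J_i$.

This answers Questions 4.6(1),(2) of [EG1], and contains the minimality statements of both main theorems there.

**Theorem B.** Let $N=\prod_p p^{2n_p}>1$ and $\mu=\max_p 2n_p$. Up to isomorphism, let

* $\mathsf G(N)$ count the groups of central type of order $N$;
* $\mathsf T(N)$ count the minimal triangular semisimple Hopf algebras of dimension $N$;
* $\mathsf H(N)$ count their underlying Hopf algebras.

Each of these numbers is $N^{O(\mu)}\prod_p p^{n_p^3/3}$. In particular, for $N=p^{2n}$ each is
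$$p^{\,n^3/3+O(n^2)}.$$

**Theorem C.** Consider triangular Hopf algebras of dimension $p^{2n}$, up to isomorphism.

1. Symplectic hierarchies and doubles together give at most $p^{0.31n^3+O(n^2)}$ of them.
2. For odd $p$ and all sufficiently large $n$, Theorem A with $A=\mathbb F_p^{2n}$ gives $p^{n^3/3+O(n^2)}$ minimal ones that arise neither from symplectic hierarchies, nor from doubles, nor from [BG].

Theorem A has a short proof, which extends Movshev's invertibility criterion [M, Proposition 13] from simple to cosemisimple coalgebras and to infinite groups. The main work is the upper bound in Theorem B (Sections 5–7). From Higman and Sims it takes the ideas of counting along a central series and of using a subgroup with few generators that controls the commutators. It does not use the results of [LQ] or [SX].

## 2. Quoted results

If $J$ satisfies (1), let $C_J$ be the coalgebra $\mathbb C[G]$ with coproduct $\Delta_J(x)=\Delta(x)J$ and counit $\varepsilon$. The group $G$ acts on it by left multiplication.

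**(F1)** [M], [EG2, §§4–5]. A twist $J$ for a finite group is minimal if and only if $C_J$ is simple. In that case $C_J^*=\operatorname{End}V$ for a projective representation $V$ with nondegenerate class. This gives a bijection between minimal twists up to gauge equivalence and nondegenerate classes. Every twist for a finite group is gauge equivalent to a minimal twist for a subgroup.

**(F2)** [EG2, Theorem 5.2, Proposition 5.3]. Triangular semisimple Hopf algebras of dimension $N$ correspond bijectively, up to isomorphism, to quadruples $(G,S,\omega,u)$. Here $|G|=N$, the class $\omega$ is nondegenerate on $S\le G$, and $u\in Z(G)$ satisfies $u^2=1$. The underlying Hopf algebra is $\mathbb C[G]^J$, where $J$ corresponds to $\omega$. Minimality is equivalent to $G=\langle S,u\rangle$.

**(F3)** [DJ]. Sylow subgroups of a group of central type are of central type.

**(F4)** [BGM, Proposition 1.2, Lemma 2.2]. If a nondegenerate class on $G$ is trivial on $\Lambda\le G$, then $|\Lambda|^2\le|G|$. If $\Lambda$ is also normal, then it is abelian.

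**(F5)** There are at most $p^{2n^3/27+O(n^{8/3})}$ groups of order $p^n$ [S]. There are at most $N^{75\mu+16}$ groups of order $N$ with prescribed Sylow subgroups, where $\mu$ is the largest exponent in $N$ [P].

**(F6)** [Gr]. If $|S|=p^\ell$, then $|H^2(S,\mathbb C^*)|\le p^{\ell(\ell-1)/2}$. By restriction to Sylow subgroups, $|H^2(S,\mathbb C^*)|\le N^\mu$ whenever $|S|$ divides $N$.

**(F7)** [K]. In a complex group algebra, one-sided inverses are two-sided.

## 3. Proof of Theorem A

**Lemma 1.** Let $G$ be any group and let $J$ satisfy (1). Then $J$ is invertible if and only if $C_J$ is cosemisimple. In that case every simple subcoalgebra has dimension $\operatorname{rk}J$.

*Proof.* Put $C=C_J$ and define
$$\gamma:C\otimes\mathbb C[G]\to C\otimes C,\qquad\gamma(x\otimes g)=(1\otimes g)\Delta_J(x).$$
For $g,h\in G$ we have $\gamma(h\otimes g)=(h\otimes gh)J$. So $\gamma$ is a bijection followed by right multiplication by $J$. By (F7), the conditions "$\gamma$ is surjective", "$\gamma$ is bijective" and "$J$ is invertible" are equivalent.

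Suppose $J$ is invertible. Let $D$ be the sum of the simple subcoalgebras, which is nonzero and $G$-stable. The map $\gamma$ is an isomorphism of left $C$-comodules, for the coaction on the first factor. In any comodule $C\otimes X$ of this form, the elements whose coaction lies in $D\otimes C\otimes X$ form the subspace $D\otimes X$. Hence $\gamma(D\otimes\mathbb C[G])=D\otimes C$. The left side lies in $D\otimes D$, so $D=C$.

Conversely, suppose $C$ is the direct sum of its simple subcoalgebras. The counit is nonzero on each of them, and the space of $G$-invariant functionals on $C$ is one-dimensional. So $G$ permutes them transitively.

Let $C_0$ be one of them, with stabilizer $S$. The group $S$ acts freely on the finite union of the supports of the elements of $C_0$, so it is finite. Since $C=\operatorname{Ind}_S^GC_0$, the matrix algebra $B=C_0^*$ satisfies $B^S=\mathbb C$. Thus $S$ acts by conjugation through an irreducible projective representation $s\mapsto u_s$, and the $u_s$ span $B$.

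Suppose $\sum a_i\otimes b_i\in B\otimes B$ annihilates $\gamma(C_0\otimes\mathbb C[S])$. Then $\sum a_iu_sb_iu_s^{-1}=0$ for all $s$, so $\sum a_ixb_i=0$ for all $x\in B$. Since $B\otimes B^{\rm op}\cong\operatorname{End}B$, the tensor is zero. Hence
$$\gamma(C_0\otimes\mathbb C[S])=C_0\otimes C_0.$$
The image of $\gamma$ is stable under $G\times G$, so $\gamma$ is surjective and $J$ is invertible.

It remains to compute the rank. The map $\gamma$ now gives an isomorphism $C_0\otimes\mathbb C[S]\cong C_0\otimes C_0$ of $S$-modules, for the action on the second factor. Therefore $C_0$ is a free $\mathbb C[S]$-module of rank one. Choose a generator $x$ with $\varepsilon(x)=1$. It freely generates $C$ over $\mathbb C[G]$, so it is a unit.

Write $\Delta_J(x)=J'(x\otimes x)$ with $J'\in\mathbb C[S]^{\otimes2}$. Then $J'=\Delta(x)J(x\otimes x)^{-1}$ is a twist for $S$, and $y\mapsto yx$ identifies its coalgebra with $C_0$. By (F1), $\operatorname{rk}J'=|S|$. The R-matrices of $J$ and $J'$ are conjugate by $x\otimes x$, so $\operatorname{rk}J=|S|=\dim C_0$. ∎

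*Proof of Theorem A.* The cocycle identity and the invariance of $J$ give
$$(\pi\otimes\pi)\big((g\otimes g)\bar J\big)=(\pi(g)\otimes\pi(g))\,(g\cdot J)=\Delta_J(\pi(g)).$$
So $\bar J$ satisfies (1), and $\pi:C_{\bar J}\to C_J$ is an isomorphism of coalgebras. Now apply Lemma 1 to both sides.

For a hierarchy, $J_k\cdots J_1$ is the transport of the twist $J_1\otimes\dots\otimes J_k$ for $H_1\times\dots\times H_k$ [EG1, Propositions 2.3, 2.4]. That twist has rank $\prod\operatorname{rk}J_i$. ∎

## 4. The lower bound and Theorem C

### The lower bound

Let $U=\mathbb F_p^n$, with basis $e_1,\dots,e_n$. For an array $\tau=(a_{ijk},b_{ijk})_{i<j<k}$ over $\mathbb F_p$, define quadratic forms $q_1,\dots,q_n$ on $U$ by
$$\sum_l y_lq_l(x)=\sum_{i<j<k}\big(a_{ijk}\,y_ix_jx_k+b_{ijk}\,y_jx_ix_k\big).$$
Let $s_u:U\to U^*$ be the symmetric map obtained by polarizing $\sum u_lq_l$. Put $\beta(u,v)=s_uv-s_vu$. For $i<j<k$,
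$$\beta(e_i,e_k)(e_j)=a_{ijk},\qquad\beta(e_j,e_k)(e_i)=b_{ijk}.\tag{2}$$

Suppose first that $p$ is odd, and let $\zeta=e^{2\pi i/p}$. A symplectic $\mathbb F_p$-space $A$ has the $\mathrm{Sp}(A)$-invariant minimal twist
$$J_A=|A|^{-1}\sum_{x,y\in A}\zeta^{\langle x,y\rangle}x\otimes y$$
of [EG1, §3]. Take $A=U\oplus U^*$ with its standard form. Let $G_\tau$ be the set $U\times U^*$ with the product
$$(u,f)(v,g)=(u+v,\;f+g+s_uv).$$
This group acts symplectically on $A$ by $(u,f)\cdot(v,g)=(v,g+s_uv)$. The identity map $G_\tau\to A$ is a bijective 1-cocycle. By Theorem A and (F1), $G_\tau$ is of central type. The commutator of $(e_i,0)$ and $(e_j,0)$ is $(0,\beta(e_i,e_j))$.

For $p=2$, take a vector space with basis $(w_x)_{x\in U}$ and define
$$X_iw_x=(-1)^{q_i(x)}w_{x+e_i},\qquad Z_fw_x=(-1)^{f(x)}w_x\quad(f\in U^*).$$
Since $q_i$ does not involve $x_i$, we have $X_i^2=1$. Also $X_iZ_f=\pm Z_fX_i$ and $X_iX_j=\pm X_jX_iZ_{\beta(e_i,e_j)}$. These operators therefore generate a subgroup $G_\tau\le\mathrm{PGL}_{2^n}(\mathbb C)$ of order $2^{2n}$. It is irreducible, because the $Z_f$ separate the basis lines and the $X_i$ permute them transitively. So it is of central type.

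In both cases, (2) shows that $\tau$ is determined by the abstract group together with $2n$ marked elements: lifts of the $e_i$, and the dual basis of $U^*$. Hence each isomorphism type occurs for at most $p^{4n^2}$ arrays, and
$$\mathsf G(p^{2n})\ge p^{2\binom n3-4n^2}\ge p^{n^3/3-5n^2}.\tag{3}$$

### Proof of Theorem C(1)

*Hierarchies.* Let $H$ be a symplectic abelian group of odd order $p^{2b}$. We claim that a $p$-subgroup $P\le\mathrm{Sp}(H)$ has order at most $p^{b^2}$.

Indeed, $P$ fixes some $z$ of order $p$ and acts on the symplectic group $z^\perp/\langle z\rangle$. Let $P_0$ be the kernel of this action, and take $y\notin z^\perp$. An element of $P_0$ sends each $x\in z^\perp$ to some $x+az$. If it also fixes $y$, then pairing with $y$ gives $az=0$, so the element is trivial. The orbit of $y$ lies in $y+z^\perp$, so $|P_0|\le p^{2b-1}$. The claim follows by induction.

In a hierarchy write $|H_i|=p^{2b_i}$ and $B_i=b_1+\dots+b_i$. There are $p^{O(n^2)}$ choices for the groups $H_i$ and their forms. Each action can be conjugated into a fixed Sylow subgroup, and $G_{i-1}$ is generated by $2B_{i-1}$ elements. So the actions contribute at most $\sum_i2B_{i-1}b_i^2$ to the exponent. By the AM–GM inequality,
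$$(B+b)^3-B^3\ge(3+2\sqrt3)Bb^2.$$
The sum therefore telescopes to at most $2n^3/(3+2\sqrt3)<0.31n^3$.

*Doubles.* We count bijective 1-cocycles $\pi:G\to A$ with $A$ abelian of order $p^n$. Choose a composition series $A=A_1>\dots>A_{n+1}=0$ of the $G$-module $A$, and elements $v_j\in A_j\setminus A_{j+1}$. Put $g_j=\pi^{-1}(v_j)$. Then $G_j=\pi^{-1}(A_j)$ is the subgroup $\langle g_j,\dots,g_n\rangle$, and $G_{j+1}$ is normal of index $p$ in $G_j$.

Record $G$, $A$, the $g_j$, the $v_j$, and the elements $g_i\cdot v_j\in v_j+A_{j+1}$ for $i\le j$. These determine everything, by downward induction on $j$. If the action on $A_{j+1}$ is known, then so is $\pi$ on $G_{j+1}$. For $i>j$, the identity
$$v_i+g_i\cdot v_j=\pi(g_ig_j)=v_j+g_j\cdot\pi(g_j^{-1}g_ig_j)$$
then determines $g_i\cdot v_j$, and hence the action on $A_j$. By (F5), the exponent is at most
$$\tfrac2{27}n^3+\sum_jj(n-j)+O(n^{8/3})=\tfrac{13}{54}n^3+O(n^{8/3}).$$
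Since $13/54<0.31$, this proves (1). ∎

### Proof of Theorem C(2)

We multiply the groups $G_\tau$ by a fixed group modelled on the examples of [BGM]. Let $F=\mathbb F_{p^2}$, viewed as a symplectic plane over $\mathbb F_p$. Let $a\in F$ act on $Y=F[t]/(t^3)$ as multiplication by $1+at+a^2t^2/2$. This gives a symplectic action on the $\mathbb F_p$-space $P=Y\oplus Y^*$.

Take $\dim U=n-7$ and $G=(P\rtimes F)\times G_\tau$. The evident bijection from $G$ to the orthogonal sum $A=P\oplus F\oplus(U\oplus U^*)$ is a 1-cocycle for a symplectic action. Let $\omega$ be the nondegenerate class of the transport of $J_A$.

Put $G^\circ=P\times G_\tau$ and $A^\circ=P\oplus U\oplus U^*$. We have $C_{J_A}=C_{J_{A^\circ}}\otimes C_{J_F}$, and $G^\circ$ acts trivially on the second factor. By Theorem A for $G^\circ\to A^\circ$, the restriction $\omega|_{G^\circ}$ is nondegenerate.

Suppose $\Lambda$ is a normal Lagrangian for $\omega$. By (F4) it is abelian, so $[[P,\Lambda],\Lambda]=1$. But $(at+a^2t^2/2)^2\ne0$ in $Y$ for $a\neq0$, so $\Lambda\le G^\circ$. Then (F4) gives $|\Lambda|^2\le|G^\circ|<|G|$, a contradiction. So $\omega$ does not arise from [BG].

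As in (3), we obtain at least $p^{2\binom{n-7}3-4n^2}$ groups $G$. By (F2) they give non-isomorphic triangular Hopf algebras. For large $n$, part (1) accounts for fewer than half of them. The matching upper bound is Theorem B. ∎

## 5. Bounds on second cohomology

From now on $\log=\log_p$ and $H^2(Q)=H^2(Q,\mathbb F_p)$. We write $d(Q)$ for the minimal number of generators and $\Phi(Q)$ for the Frattini subgroup. With $x_+=\max(x,0)$, put
$$\varphi(r,c)=\binom r2-\binom{(r-c)_+}2=\sum_{y=1}^r\min(y-1,c).$$
This function is nondecreasing in both arguments.

Let $|Q|=p^\ell$. A *base* of $Q$ is a sequence $g_1,\dots,g_\ell$ such that the subgroups $Q_i=\langle g_i,\dots,g_\ell\rangle$ form a chief series. Each coset $g_iQ_{i+1}$ is then stable under conjugation. For $K\le Q$ put
$$I(K)=\{i:K\cap g_iQ_{i+1}\ne\emptyset\},$$
so that $|I(K)|=\log|K|$. A *frame* of $K$ is a choice of elements $k_i\in K\cap g_iQ_{i+1}$ for $i\in I(K)$. The $k_i$ with $i\ge j$ generate $K\cap Q_j$.

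For a normalized 2-cocycle $f$, let $E_f=Q\times\mathbb F_p$ be the corresponding extension, and put $\sigma(x)=(x,0)$. Call $f$ *reduced* if
$$\sigma(g_1^{e_1}\cdots g_\ell^{e_\ell})=\sigma(g_1)^{e_1}\cdots\sigma(g_\ell)^{e_\ell}\qquad(0\le e_i<p).$$
Reduced cocycles form a vector space that maps onto $H^2(Q)$. The group $Q$ acts on $E_f$ by conjugation. The following elements of the kernel $\mathbb F_p$ are linear functions of $f$:
$$t_i=\sigma(g_i^p)^{-1}\sigma(g_i)^p,\qquad\{x,y\}=\sigma(x^y)^{-1}\sigma(x)^y.$$

**Lemma 2.** Let $f\ne0$ be reduced, with all $t_l=0$. Then there are indices $i<j$ with the following properties.

(a) $\{g_j,g_i\}\ne0$.

(b) If $H=\langle h_1,\dots,h_d\rangle$ and $\{g_l,h_a\}=0$ for all $a$ and all $l\ge i$, then neither $i$ nor $j$ lies in $I(H)$.

(c) If a splitting $\theta:K\to E_f$ agrees with $\sigma$ on a frame of $K$, then $i$ and $j$ do not both lie in $I(K)$.

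*Proof.* Let $i$ be the largest index such that $\sigma|_{Q_i}$ is not a homomorphism. Then $\chi(y)=\{y,g_i\}$ is a homomorphism $Q_{i+1}\to\mathbb F_p$.

It is nonzero. Otherwise $\sigma(g_i)$ would normalize $\sigma(Q_{i+1})$ and have its $p$-th power there. Then $\sigma(Q_i)$ would be a subgroup, contrary to the choice of $i$. Let $j$ be the largest index with $\chi(g_j)\ne0$. This gives (a).

Since $f$ is reduced and $\sigma$ is a homomorphism on $Q_{i+1}$, we have for $x\in g_iQ_{i+1}$ and $y\in Q_{i+1}$
$$\sigma(xy)=\sigma(x)\sigma(y),\qquad\{y,x\}=\chi(y),\qquad\{g_i,y\}=-\chi(y).\tag{4}$$
The last identity follows from $g_i^y=g_i(y^{g_i})^{-1}y$. Note also that $\chi$ is a nonzero constant on $g_jQ_{j+1}$.

In (b), the map $\sigma$ commutes with conjugation by each $h_a$ on $Q_{i+1}$, and hence by (4) on $g_iQ_{i+1}$. Both sets are stable under conjugation, so the same holds for every $h\in H$. But by (4), an element $h\in g_iQ_{i+1}$ has $\{g_j,h\}\ne0$, and an element $h\in g_jQ_{j+1}$ has $\{g_i,h\}\ne0$. So $H$ meets neither coset.

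In (c), the homomorphisms $\theta$ and $\sigma$ agree on $K\cap Q_{i+1}$. If $i,j\in I(K)$, then
$$\sigma(k_j)^{k_i}=\theta(k_j^{k_i})=\sigma(k_j^{k_i}),$$
which contradicts (4). ∎

**Lemma 3.** Let $|Q|=p^\ell$ and $r=d(Q)$. Let $H=\langle h_1,\dots,h_d\rangle\le Q$, and let $S\le Q$ have index at most $p^c$.

(i) $\dim H^2(Q)\le\varphi(\ell,r)+\ell$.

(ii) $\dim\ker\operatorname{res}_S\le\varphi(\log[Q:H],c)+(d+2)\ell$.

(iii) Fix a base. Let $(K_\alpha)$ be a family of subgroups containing $H$, and let $P$ be the set of pairs $i<j$ contained in no $I(K_\alpha)$. Then
$$\dim\bigcap_\alpha\ker\operatorname{res}_{K_\alpha}\le|P|+2\ell+\sum_\alpha\big(d+\log[K_\alpha:H]\big).$$

(iv) Suppose $\Phi(H)=\Phi(Q)$, and let $L\le\Phi(Q)\cap Z(H)$ satisfy $[\Phi(Q):L]\le p^\rho$. Let $W\le H^2(Q)$ consist of the classes of extensions in which the preimages of $L$ and $H$ commute. Then
$$\dim(W\cap\ker\operatorname{res}_S)\le\varphi(r,c)+d\rho+2\ell.$$

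*Proof.* In each case we list linear conditions that force a reduced cocycle $f$ to vanish. Their number bounds the dimension of the space of classes considered. We always include the $\ell$ conditions $t_l=0$.

(i) This bound is classical. Take a base with $Q_{r+1}=\Phi(Q)$, and impose $\{g_j,g_i\}=0$ for $i\le r$ and $i<j$. These are $\varphi(\ell,r)$ conditions. If $f\ne0$, the pair in Lemma 2 has $i>r$ by (a). This contradicts (b) applied to $Q=\langle g_1,\dots,g_r\rangle$.

(ii) Work in the vector space of pairs $(f,\theta)$, where $\theta(x)=(x,\psi(x))$ is a splitting over $S$. Impose the following:

* $\theta=\sigma$ on a frame of $S$;
* $\{g_l,h_a\}=0$ for all $l$ and $a$;
* $\{g_j,g_i\}=0$ for all $i<j$ that both lie outside $I(H)$ and do not both lie in $I(S)$.

At most $c$ indices lie outside $I(S)$, so the last item gives at most $\varphi(\log[Q:H],c)$ conditions. Lemma 2 forces $f=0$.

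(iii) Work with tuples $(f,(\theta_\alpha))$, where $\theta_\alpha$ is a splitting over $K_\alpha$. Choose frames of the $K_\alpha$ extending one frame of $H$. Impose the following:

* $\{g_j,g_i\}=0$ for $(i,j)\in P$;
* all $\theta_\alpha$ agree on $h_1,\dots,h_d$, and hence on $H$;
* their common restriction agrees with $\sigma$ on the frame of $H$;
* each $\theta_\alpha$ agrees with $\sigma$ on the remaining $\log[K_\alpha:H]$ elements of its frame.

Parts (a) and (c) of Lemma 2 force $f=0$.

(iv) We may assume $d=d(H)$. Choose a base with $Q_{r+1}=\Phi(Q)$, with $H=\langle g_1,\dots,g_d\rangle$, and with $g_l\in L$ for $l\in I(L)$. For classes in $W$ we automatically have $\{g_l,g_a\}=0$ when $l\in I(L)$ and $a\le d$.

Impose $\{g_j,g_i\}=0$ for $i<j\le r$, and also for $i\le d$, $j>r$, $j\notin I(L)$. If $f\ne0$, the pair in Lemma 2 has $i>d$ by (a). Then (b) gives $j\notin I(H)$, so $j\le r$, contradicting (a). Thus
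$$\dim W\le\binom r2+d\rho+\ell.$$

The space $W$ contains every class inflated from $Q/\Phi(Q)$. The image $\bar S$ of $S$ in that quotient is a direct factor of rank at least $r-c$. Hence $\operatorname{res}_S(W)$ contains the inflation of $H^2(\bar S)$ to $S$. By the five-term exact sequence, this inflation has kernel of dimension at most $\ell$. So
$$\dim\operatorname{res}_S(W)\ge\binom{(r-c)_+}2-\ell.$$
Subtracting gives the result. ∎

## 6. Counting along a chief series

A *pair* in a group $E$ is a subgroup $T\le E$ together with a nondegenerate class on $T$. The reduction in the next lemma is the one used to construct Lagrangians in [BGM, §3]. Part (b) shows how nondegeneracy restricts the extension class.

**Lemma 4.** Let $E$ be a central extension of a $p$-group $Q$ by $\langle z\rangle\cong\mathbb F_p$, with class $e$. Every pair $(T,\omega)$ in $E$ has a *reduction* $(S,\bar\omega)$, which is a pair in $Q$, such that:

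(a) $[Q:S]\le p\,[E:T]$;

(b) $\operatorname{res}_Se$ lies in a set of at most $|Q|^2$ classes that depends only on $(Q,S,\bar\omega)$;

(c) a given $(S,\bar\omega)$ is a reduction of at most $2|Q|^2$ pairs in $E$.

*Proof.* If $z\notin T$, let $(S,\bar\omega)$ be the isomorphic image of $(T,\omega)$. Then (a) holds and $\operatorname{res}_Se=0$.

Suppose $z\in T$. Let $\hat T$ be the extension of $T$ by $\mathbb C^*$ with class $\omega$, and let $V$ be the irreducible $\omega$-representation. Lift $z$ to $\hat z\in\hat T$ of order $p$. The twisted group algebra has only scalars in its centre, so $\hat z$ is not central. Its centralizer $\hat T_0$ therefore has index $p$. Let $T_0$ be the image of $\hat T_0$ in $T$.

Put $S=T_0/\langle z\rangle$, and let $\bar\omega$ be the class of the extension $\hat T_0/\langle\hat z\rangle$. The group $\hat T$ permutes the $p$ eigenspaces of $\hat z$ on $V$ transitively, with stabilizer $\hat T_0$. By Clifford theory, the fixed space of $\hat z$ is an irreducible $\bar\omega$-representation. Its dimension is $\sqrt{|T|}/p=\sqrt{|S|}$. So $\bar\omega$ is nondegenerate, and (a) holds with equality.

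Let $\iota:H^2(S)\to H^2(S,\mathbb C^*)$ be induced by $1\mapsto\zeta=e^{2\pi i/p}$. The group $\hat T_0$ is a central extension of $S$ by $\mathbb C^*\times\langle\hat z\rangle$. Push it out along the two characters that are the identity on $\mathbb C^*$ and send $\hat z$ to $1$ and to $\zeta$. The resulting classes are $\bar\omega$ and $\bar\omega\cdot\iota(\operatorname{res}_Se)$. The two characters are conjugate under $\hat T$. Hence
$$\iota(\operatorname{res}_Se)=\bar\omega^x/\bar\omega\quad\text{for some }x\in N_Q(S).$$
This also holds when $z\notin T$, with $x=1$. The kernel of $\iota$ is a quotient of $\operatorname{Hom}(S,\mathbb C^*)$, so it has order at most $|Q|$. This proves (b).

For (c), first suppose $z\notin T$. Then $T$ is one of at most $|S|$ complements to $\langle z\rangle$ in the preimage of $S$, and $\omega$ is determined.

If $z\in T$, then $T_0$ is the preimage of $S$, and there are at most $|Q|$ choices for $T$. The restriction $\omega|_{T_0}$ is the inflation of $\bar\omega$. Since $H^2(T/T_0,\mathbb C^*)=0$, the Lyndon–Hochschild–Serre spectral sequence embeds the kernel of restriction to $T_0$ in $H^1(T/T_0,\operatorname{Hom}(T_0,\mathbb C^*))$. This group has order at most $|T_0|\le|Q|$. ∎

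### The counting scheme

Let $G$ be of central type and of order $p^m$. Choose a base $g_1,\dots,g_m$, with chief series $(G_i)$, and at most $2m$ further *marked* elements. Put $Q^{(k)}=G/G_{k+1}$. Let $e_k\in H^2(Q^{(k-1)})$ be the class of the extension $Q^{(k)}$, with its kernel generated by $g_k$.

Start from a pair $(G,\omega)$ and apply Lemma 4 repeatedly. This gives pairs $(S_k,\omega_k)$ in $Q^{(k)}$ with
$$[Q^{(k-1)}:S_{k-1}]\le p^{m-k+1}.\tag{5}$$
*Stage $k$* is the isomorphism type of $Q^{(k)}$ together with $(S_k,\omega_k)$ and the images of the base and the marked elements. The *cost* of a choice is the logarithm of the number of possibilities.

Given the abstract group $Q^{(k)}$, stage $k$ costs $O(m^2)$, by (F6). Given stage $k-1$ and the class $e_k$, it costs $O(m)$, by Lemma 4(c). With Lemma 4(b), this gives the following rule.

> **(★)** Suppose $e_k$ is known to lie in a subspace $W$ determined by stage $k-1$. Then the step from stage $k-1$ to stage $k$ costs at most $\dim(W\cap\ker\operatorname{res}_{S_{k-1}})+O(m)$.

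The next lemma adds up these costs.

**Lemma 5.** For $I\subseteq\{1,\dots,m\}$ and $k\in I$, put
$$a_k=\sum_{j<k,\ j\notin I}\min(j-1,\,m-k+1).$$

(a) $\sum_{k\in I}a_k\le m^3/24$.

(b) For each $\epsilon\in(0,1)$ there is $\eta>0$ with the following property. If $m=2n$ and $0\le r\le m-|I|-\epsilon n$, then
$$\sum_{k\in I}\min\big(a_k,\varphi(k,r)\big)\le m^3/24-\eta m^3+O(m^2).$$

*Proof.* Let $P_x$ be the number of pairs $j\notin I$, $k\in I$ with $x<j<k\le m+1-x$. Then $\sum a_k=\sum_{x\ge1}P_x$. Both indices lie in an interval of $(m+1-2x)_+$ integers, so
$$P_x\le\tfrac14(m+1-2x)_+^2.\tag{6}$$
These bounds sum to $\frac14\binom{m+1}3\le m^3/24$, which proves (a).

For (b), put $\theta=\epsilon^2/18$ and $R=m-|I|$. Suppose first that $P_0\le(1-\theta^2)n^2$. Since $P_x\le P_0$, the bound (6) has slack at least $\theta^2n^2/2$ for every $x\le\theta^2n/4$. This suffices.

Now suppose $P_0>(1-\theta^2)n^2$. Let $q=|I\cap[1,R]|$, which is also the number of $j>R$ outside $I$. Then
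$$P_0\le R(m-R)-q^2=n^2-(R-n)^2-q^2.$$
So $|R-n|<\theta n$ and $q<\theta n$. Hence at least $\theta n-1$ elements $k\in I$ lie in $(R,R+2\theta n]$.

For such $k$, every $j\le(1-3\theta)n$ outside $I$ contributes $j-1$ to $a_k$. At most $q$ integers in that range belong to $I$. Therefore
$$a_k\ge(\tfrac12-4\theta)n^2-O(n).$$
On the other hand, $k\le(1+3\theta)n$ and $k-r\ge\epsilon n$, so
$$\varphi(k,r)\le(\tfrac12+4\theta-\tfrac12\epsilon^2)n^2+O(n)=(\tfrac12-5\theta)n^2+O(n).$$
Replacing these $a_k$ by $\varphi(k,r)$ lowers the sum in (a) by at least $\theta^2n^3-O(n^2)$. ∎

## 7. The upper bound for $p$-groups

We prove that, with $m=2n$,
$$\log\mathsf G(p^m)\le m^3/24+O(m^2)=n^3/3+O(n^2).\tag{7}$$
There are at most $p^{m^3}$ groups of order $p^m$, so we may assume that $m$ exceeds any given absolute constant.

For a $p$-group $G$ write $\Phi=\Phi(G)$ and $\Phi_2=[\Phi,G]\Phi^p$. We use a variant of the Sims rank:
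$$s(G)=\min\{d(H):H\le G,\ \Phi(H)=\Phi\}.$$
For $X\le G$ put $u(X)=\log[\Phi:\Phi(X)\Phi_2]$.

**Lemma 6.** For every $X\le G$ we have $s(G)\le d(X)+2u(X)$.

*Proof.* The group $\Phi$ is generated by commutators and $p$-th powers. So if $u(X)>0$, adjoining two suitable elements to $X$ lowers $u(X)$. It therefore suffices to show that $u(X)=0$ implies $\Phi(X)=\Phi$.

This is clear if $\Phi_2=1$. Otherwise choose a central subgroup $Z\le\Phi_2$ of order $p$. By induction on $|G|$, we have $\Phi(X)Z=\Phi$. Then $XZ$ is normal in $G$, and so is $\Phi(XZ)=\Phi(X)$. A normal subgroup of $G$ of index at most $p$ in $\Phi$ contains $\Phi_2$. So $\Phi(X)$ contains $Z$ and equals $\Phi$. ∎

Fix $\delta=1/15000$. We divide the groups of central type according to the size of $s(G)$.

### 7.1. Groups with $s(G)>\delta m$

Choose $H\le G$ maximizing $\log|H|-m^{1/4}d(H)$, and put $d=d(H)$. Comparison with the trivial subgroup gives $d\le m^{3/4}$. Maximality also gives
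$$\log[\langle H,Y\rangle:H]\le m^{1/4}|Y|\qquad(Y\subseteq G).$$

Choose a base. Split $\{1,\dots,m\}$ into at most $b$ blocks of size at most $b$, where $b=\lceil\sqrt m\rceil$. For each set $\alpha$ of one or two blocks, let $K_\alpha$ be generated by $H$ and the $g_i$ with $i$ in those blocks. There are $O(m)$ such sets, and $\log[K_\alpha:H]=O(m^{3/4})$.

Fix the numbers $d$ and $r=d(G)$, the set $I=I(H)$, and all the sets $I(K_\alpha)$. This costs $O(m^2)$. Mark generators of $H$. Each stage then determines the images of $H$ and of every $K_\alpha$.

*Steps $k\notin I$.* Let $\nu_k$ be the number of $\alpha$ with $k\in I(K_\alpha)$. For every other $\alpha$, the image of $K_\alpha$ in $Q^{(k)}$ maps isomorphically onto its image in $Q^{(k-1)}$. So $e_k$ restricts to zero on the latter.

Apply Lemma 3(iii) to these images. A pair in $P$ must belong to one of the $\nu_k$ excluded sets of blocks, so $|P|\le b^2\nu_k$. By (★), the step costs at most $b^2\nu_k+O(m^{7/4})$. Since
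$$\sum_{k\notin I}\nu_k=\sum_\alpha\log[K_\alpha:H]=O(m^{7/4}),$$
these steps cost $O(m^{11/4})$ in total.

*Steps $k\in I$.* The image of $H$ in $Q^{(k-1)}$ has index $p^{R_k}$, where $R_k$ is the number of $j<k$ outside $I$. The $y$-th such $j$ is at least $y$, so $\varphi(R_k,m-k+1)\le a_k$. By (★), (5) and Lemma 3(i),(ii), the step costs at most
$$\min\big(a_k,\varphi(k,r)\big)+O(m^{7/4}).$$

Finally, $u(H)\le\log[\Phi:\Phi(H)]=m-r-|I|+d$. Lemma 6 gives
$$\delta m<3d+2(m-|I|-r).$$
For large $m$ it follows that $m-|I|-r\ge\delta n/2$. By Lemma 5(b), the total cost is at most $m^3/24-\eta m^3+O(m^{11/4})$ for an absolute $\eta>0$. This is less than $m^3/24$ for large $m$.

### 7.2. Groups with $s(G)\le\delta m$

Put $s=s(G)$, and choose $H$ with $d(H)=s$ and $\Phi(H)=\Phi$. Then $H$ contains $\Phi$, so it is normal in $G$. Put
$$L=\Phi\cap Z(H)=\Phi\cap C_G(H),\qquad\rho=\log[\Phi:L],\qquad r=d(G).$$
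Fixing $r,s,\rho$, and the integers $w,u$ below, has negligible cost.

**Claim.** Let $M\le\Phi$ be normal in $G$, with $[\Phi:M]=p^w$. Given the abstract group $G/M$, the cost of $G$ is at most
$$\frac{m^3}{24}-\frac{wm^2}{24}+s\rho m+O(m^2).\tag{8}$$

*Proof.* Take a base with $G_{r+w+1}=M$, and mark generators of $H$ and of $L$. Stage $r+w$ costs $O(m^2)$.

For $k>r+w$ we have $d(Q^{(k-1)})=r$, and the images of $H$ and $L$ satisfy the hypotheses of Lemma 3(iv). Moreover $e_k\in W$, because $[L,H]=1$ in $G$. By (★) and (5), step $k$ costs at most
$$\varphi(r,m-k+1)+s\rho+O(m).$$
Apply Lemma 5(a) with $m-w$ in place of $m$ and with $I=\{r+1,\dots,m-w\}$. This gives
$$\sum_{c=1}^{m-r-w}\varphi(r,c)\le\frac{(m-w)^3}{24}\le\frac{m^3-wm^2}{24},$$
which proves the claim. ∎

We now choose $M$ so that the term $wm^2/24$ absorbs both $s\rho m$ and the cost of $G/M$, up to $O(m^2)$.

**Case 1: $\rho\ge72s$.** Take $M=L$, so that $w=\rho$. The group $G/L$ embeds in $(G/\Phi)\times\operatorname{Aut}H$. It is therefore determined by $H$ and by the automorphisms of $H$ induced by $r$ generators of $G$.

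By Lemma 3(i), an $s$-generator group of order $p^\ell$ has $\dim H^2\le(s+1)\ell$. Building $H$ by successive central extensions thus costs at most $(s+1)m^2$. The automorphisms cost at most $rsm\le sm^2$. Also $s\rho m\le sm^2$. The sum of these terms is at most
$$3sm^2+m^2\le\rho m^2/24+m^2,$$
as required.

**Case 2: $\rho<72s$ and $s\le4000\sqrt m$.** Take $M=\Phi$. Then $G/M$ is determined by $r$, and $s\rho m=O(m^2)$.

**Case 3: $\rho<72s$ and $4000\sqrt m<s\le\delta m$.** Choose $X\le G$ minimizing
$$d(X)+2000\sqrt{u(X)},$$
and put $u=u(X)$. Comparison with the trivial subgroup gives $d(X)\le2000\sqrt m<s/2$. So $u>s/4$ by Lemma 6.

Take $M=\Phi(X)\Phi_2$, so that $w=u$. This subgroup is normal, and $G/M$ is a central extension of $\mathbb F_p^r$ by $\mathbb F_p^u$. Such a group is determined by the $p$-th powers and the commutators of $r$ generators. The powers cost at most $m^2$.

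For $Y\subseteq G$ put $u'=u(\langle X,Y\rangle)$. Minimality of $X$ gives $2000(\sqrt u-\sqrt{u'})\le|Y|$, and hence
$$u-u'\le|Y|\sqrt u/1000.$$
The commutators of elements of $Y$ span a subspace of $\Phi/M$ of dimension at most $u-u'$.

Split the $r$ generators into at most $2m/b$ blocks of size at most $b$, where now $b=\lceil\sqrt u\rceil\le2\sqrt u$. There are at most $4m^2/u$ sets of one or two blocks. For each such set, the commutators span a space of dimension at most $D=\lfloor u/250\rfloor$.

Specify each of these spaces by $D$ spanning vectors, at cost $Du$. Then specify each commutator within its space, at cost $D$. The commutators cost at most
$$\frac{4m^2}{u}\,Du+m^2D\le\frac{um^2}{50}.$$
Moreover,
$$s\rho m\le72s^2m\le288\,\delta\,um^2\le\frac{um^2}{50}.$$
Since $2/50<1/24$, the term $um^2/24$ in (8) absorbs both.

In all three cases the total cost is at most $m^3/24+O(m^2)$. Together with §7.1, this proves (7). ∎

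## 8. Proof of Theorem B

By (F3), (F5) and (7),
$$\mathsf G(N)\le N^{75\mu+16}\prod_p\mathsf G(p^{2n_p})\le N^{O(\mu)}\prod_pp^{n_p^3/3}.$$

A minimal quadruple $(G,S,\omega,u)$ in (F2) has $[G:S]\le2$. Both $|G|$ and $|S|$ are squares, so $S=G$. By (F6),
$$\mathsf G(N)\le\mathsf T(N)\le N^{\mu+1}\mathsf G(N).$$
Clearly $\mathsf H(N)\le\mathsf T(N)$. This gives all three upper bounds.

Direct products of groups of central type are of central type. By (3), there are at least $N^{-O(\mu)}\prod_pp^{n_p^3/3}$ nilpotent groups of central type of order $N$. This gives the lower bounds for $\mathsf G(N)$ and $\mathsf T(N)$.

For $\mathsf H(N)$, choose a minimal twist for each of these nilpotent groups. Suppose that $\mathbb C[G']^{J'}\cong\mathbb C[G]^J$ as Hopf algebras. Then $\mathbb C[G']\cong\mathbb C[G]^{J''}$ for some twist $J''$ for $G$. The gauge class of $J''$ determines $G'$, as the group of grouplike elements.

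The nilpotent group $G$ has at most $N^\mu$ subgroups. By (F1) and (F6), it has at most $N^{2\mu}$ twists up to gauge equivalence. So each Hopf algebra arises from at most $N^{2\mu}$ of our groups. This gives the lower bound for $\mathsf H(N)$. ∎
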